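# First Pontryagin classes of homotopy complex projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integers that occur as the first Pontryagin class of a closed smooth manifold homotopy equivalent to $\mathbb{CP}^n$. The answer is complete except for $n=2^j-1\ge 127$, where one factor of $2$ remains undecided. For even $n$ we find a divisibility constraint that grows with the $2$-adic valuation of $n-2$, and we prove that it is the only constraint when $n\ge 8$. For odd $n$ we prove Brumfiel's conjecture on the Kervaire obstruction of tangential normal maps.

## 1. Introduction

Let $X$ be a closed smooth manifold homotopy equivalent to $\mathbb{CP}^n$, $n\ge3$, and let $x$ generate $H^2(X;\mathbb Z)$. These manifolds are the orbit spaces of free smooth circle actions on homotopy spheres. It is classical that
$$p_1(X)=\bigl(n+1+24\,\alpha(X)\bigr)x^2,\qquad \alpha(X)\in\mathbb Z .$$
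Write $\mathcal A(n)\subset\mathbb Z$ for the set of values of $\alpha$. For example,
$$\mathcal A(3)=\mathbb Z,\qquad \mathcal A(4)=\{\alpha\equiv0,6 \bmod 14\},$$
by Montgomery–Yang [MY66] and Brumfiel [Bru71], whose computations of the surgery obstructions cover $n\le6$. Hsiang [Hsi66] showed that the total Pontryagin class takes infinitely many values. The closest general result on $p_1$ is due to Kitada–Nagura [KN], who proved that $\alpha(X)$ is even whenever $n$ is even.

Our main result is the following computation, where $\nu$ is the $2$-adic valuation.

**Theorem 1.1.**

1. *If $n\ge8$ is even, then $\mathcal A(n)=2^{\nu(n-2)}\mathbb Z$. Moreover $\mathcal A(4)$ is as above, and $\mathcal A(6)=\{\alpha\equiv 0 \bmod 4,\ \alpha\not\equiv1\bmod 31\}$.*
2. *If $n$ is odd and $n+1$ is not a power of $2$, then $\mathcal A(n)=2\mathbb Z$.*
3. *If $n=3,7,15,31,63$, then $\mathcal A(n)=\mathbb Z$.*

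The two parities of $n$ lead to different problems.

- For even $n$, we have to solve the equation given by the signature theorem. At the prime $2$ a change of variable makes it linear, and this produces the divisibility. At odd primes the difficulty comes from the numerators of Bernoulli numbers.
- For odd $n$, we have to evaluate the Kervaire obstruction $\sigma_n\colon[\mathbb{CP}^n,G/O]\to\mathbb Z/2$. The difficulty comes from the subgroup generated by stable cohomotopy, which is not known in general.

The second difficulty is removed by the next theorem.

**Theorem 1.2** (Theorem 5.4). *If $n$ is odd and $n+1$ is not a power of $2$, then $\sigma_n$ vanishes on $[\mathbb{CP}^n,G]$.*

Brumfiel proved this for $n\equiv1 \bmod 4$ and conjectured the remaining cases [Bru71, Conjecture I.7]. The conjecture is recalled by Bauer–Quigley [BQ26, Proposition 2.10]. For related work on the Kervaire invariants of homotopy projective spaces and the parity of $\alpha$, see [Sto86, DM90].

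Section 2 collects the results that we quote. Section 3 derives the signature equation and solves it at $2$, and Section 4 solves it at odd primes. Section 5 treats odd $n$ and is independent of Section 4.

One family of dimensions is not fully settled here. For $n=2^j-1\ge127$ we prove only that $\mathcal A(n)$ is either $\mathbb Z$ or $2\mathbb Z$; see Remark 5.6.

### 1.1. Notations and conventions

1. $H$ is the hyperplane bundle and $x=c_1(H)$. We write $\omega_b\in\widetilde{KO}(\mathbb{CP}^n)$ for the reduced real bundle underlying $H^b$, and $\omega=\omega_1$.
2. $N_n\subset\widetilde{KO}(\mathbb{CP}^n)$ is the subgroup of stably fibre homotopy trivial classes. For $\xi\in N_n$ we write $p_1(\xi)=24\,\alpha(\xi)x^2$.
3. $B_{2i}$ are the Bernoulli numbers, with $B_2=1/6$. We let $m_i$ be the denominator of $B_{2i}/4i$, and we define the odd integer
$$b_i=(2^{2i-1}-1)\cdot\bigl|\mathrm{numerator}(B_{2i}/4i)\bigr|.$$
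Thus $m_1=24$, and $b_1,\dots,b_5$ are $1,\ 7,\ 31,\ 127,\ 7\cdot73$.
4. $[z^k]f$ is the coefficient of $z^k$ in $f$, and $\mathbb Z_p$ is the ring of $p$-adic integers. Homotopy classes are based.

## 2. Preliminaries

### 2.1. Normal invariants

**Fact 2.1** ([AW65, Ada65, Qui71]). *The group $\widetilde{KO}(\mathbb{CP}^n)$ is spanned by the $\omega_b$. For $n=2k$ it is free on $\omega,\dots,\omega^k$. For each prime $p$, the module $N_n\otimes\mathbb Z_p$ is spanned by the $\omega_{ab}-\omega_b$ with $p\nmid a$. It equals the image of $\psi^g-1$, where $g=3$ if $p=2$, and $g$ is a primitive root modulo $p^2$ otherwise.*

There is an exact sequence $[\mathbb{CP}^n,G]\to[\mathbb{CP}^n,G/O]\to N_n\to0$. We choose signs so that a class over $\xi$ corresponds to a degree one normal map whose source has stable tangent bundle pulled back from $T\mathbb{CP}^n+\xi$.

**Fact 2.2** ([Bro72]). *For $n\ge3$, a class $f$ over $\xi$ is represented by a homotopy equivalence exactly when*

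- $S(\xi):=\langle L(\mathbb{CP}^n)L(\xi),[\mathbb{CP}^n]\rangle=1$, *if $n$ is even;*
- $\sigma_n(f)=0$, *if $n$ is odd.*

*Every smooth homotopy $\mathbb{CP}^n$ arises in this way.*

### 2.2. The Kervaire obstruction

**Fact 2.3** ([RS71, BMM73]). *There are classes $K_{4i-2}\in H^{4i-2}(G/O;\mathbb F_2)$, additive under Whitney sum, such that*
$$\sigma_n(f)=\Bigl\langle V^2\sum_i f^*K_{4i-2},[\mathbb{CP}^n]\Bigr\rangle ,$$
*where $V$ is the total Wu class. If $f$ lifts to $G$, the sum may be restricted to the degrees $4i-2=2^j-2$.*

Let $m$ be odd and $\xi\in N_m$. Denote by $\Omega(\xi)$ the bordism group of closed $2m$-manifolds $M$ with a map $\pi\colon M\to\mathbb{CP}^m$ and a stable isomorphism $TM\cong\pi^*(T\mathbb{CP}^m+\xi)$. Let $W_m$ be the Thom spectrum over the fibre of the Wu class $v_{m+1}\colon BO\to K(\mathbb F_2,m+1)$.

We have $w(\xi)=1$, $v_{m+1}(\mathbb{CP}^m)=0$ and $H^m(\mathbb{CP}^m;\mathbb F_2)=0$. Hence the Thom spectrum defining $\Omega(\xi)$ maps canonically to $W_m$.

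**Fact 2.4** ([Bro69, Brn72]). *Brown's invariant $\pi_{2m}W_m\to\mathbb Z/8$ restricts to a homomorphism $\kappa\colon\Omega(\xi)\to4\mathbb Z/8\cong\mathbb Z/2$, the Kervaire invariant. On classes of degree one it agrees with $\sigma_m$.*

**Fact 2.5** ([Bro79, Woo79]). *Let $m\neq1,3,7$ be odd. A smooth complete intersection of complex dimension $m$ and odd total degree $d$ has Kervaire invariant one if and only if $d\equiv\pm3\bmod 8$.*

### 2.3. Two algebraic inputs

**Fact 2.6** ([Ada60, Wan67]). *In the cohomology of the mod $2$ Steenrod algebra, $\mathrm{Ext}^1$ has basis $h_a$, in stems $2^a-1$. The group $\mathrm{Ext}^2$ has basis $h_ah_b$ with $a\le b$ and $b\ne a+1$. The following products are nonzero: $h_a^3$ for all $a$; $h_1h_b^2$ for $b\ge4$; and $h_1h_ah_b$ for $3\le a\le b-2$.*

**Fact 2.7** (von Staudt, Kummer; see [Was97, Chapter 5]). *Let $p\ge5$ be prime. The numerator of $B_{2i}/4i$ is prime to $p$ if $i\equiv0$ or $1$ modulo $(p-1)/2$. If $p$ is regular, this holds for all $i$. The primes $5,7,31,73,127$ are regular.*

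## 3. The signature equation

In this section and the next, $n=2k\ge4$, and all power series are truncated above $x^{2k}$.

### 3.1. Reduction to one prime at a time

Let $s_i(\xi)x^{2i}$ be the $i$-th power sum of the squared Pontryagin roots of $\xi$. Then
$$\log L(\xi)=\sum_i\lambda_i\,s_i(\xi)\,x^{2i},\qquad \lambda_i=\frac{2^{2i}(2^{2i-1}-1)B_{2i}}{i\,(2i)!}. \tag{3.1}$$
We have $s_i(\omega^i)=(2i)!/2$, and $s_j(\omega^i)=0$ for $j<i$.

Put $z=\tanh^2x$. Substituting $\tanh x$ for $x$ in a residue gives
$$S(\xi)=[z^k]\,\frac{L(\xi)}{1-z}. \tag{3.2}$$
For $\xi\in N_n$, the same formula over each $\mathbb{CP}^{2i}$ computes the signature of a manifold. Therefore $L(\xi)\in1+z\mathbb Z[z]$.

In the basis $\omega^i$, the operator $\psi^g-1$ is triangular with diagonal entries $g^{2i}-1$. These have the same $p$-adic valuations as the $m_i$. By Fact 2.1, $N_n$ therefore has a basis $\xi_i=m_i\omega^i+\cdots$ for $1\le i\le k$, and $\alpha$ is the coefficient of $\xi_1$. By (3.1),
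$$u_i:=L(\xi_i)=1\pm2^{2i+1}b_i\,z^i+\cdots. \tag{3.3}$$
In this basis $S$ is an integer-valued polynomial, so it extends continuously to $N_n\otimes\mathbb Z_p$.

**Definition 3.4.** An integer $\alpha$ is *admissible at $p$* if some $\xi\in N_n\otimes\mathbb Z_p$ has $\alpha(\xi)=\alpha$ and $S(\xi)=1$.

**Lemma 3.5.** *An integer lies in $\mathcal A(n)$ if and only if it is admissible at every prime dividing $2b_k$.*

*Proof.* Necessity follows from Fact 2.2. Conversely, adding $\xi_k$ changes $S$ by the constant $\pm2^{2k+1}b_k$ and does not change $\alpha$. By the Chinese remainder theorem, we can approximate the finitely many local solutions by a single $\xi\in N_n$ with the prescribed $\alpha$ and with $S(\xi)\equiv1 \bmod 2^{2k+1}b_k$. Adding a multiple of $\xi_k$ then gives $S=1$. ∎

### 3.2. The divisibility constraint

**Proposition 3.6.** *An integer $\alpha$ is admissible at $2$ if and only if $2^{\nu(n-2)}$ divides $\alpha$.*

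*Proof.* Set $Y=2\cosh2x-2=4z/(1-z)$. We first show that
$$L(N_n\otimes\mathbb Z_2)=1+2Y\,\mathbb Z_2[Y]. \tag{3.7}$$
The class $L(\omega_3-\omega_1)$ is the normalized ratio of the Euler classes of $H$ and $H^3$ for the signature genus:
$$L(\omega_3-\omega_1)=\frac{3\tanh x}{\tanh3x}=1+\frac{2Y}{3+Y}.$$
Replacing $x$ by $bx$ replaces $Y$ by an element of $Y\mathbb Z[Y]$. The classes $\omega_{3b}-\omega_b$ span $N_n\otimes\mathbb Z_2$, and the right side of (3.7) is a pro-$2$ group. This proves one inclusion. By (3.3) we have $u_i=1\pm2b_iY^i+\cdots$ with $b_i$ odd, so successive division by powers of the $u_i$ proves the other.

We may thus write $L(\xi)=1+2\sum_{i\ge1}e_iY^i$, where $e_1=\alpha(\xi)$ and the other $e_i\in\mathbb Z_2$ are arbitrary. Since $[z^k]\,Y^i/(1-z)=4^i\binom ki$, the equation $S(\xi)=1$ becomes
$$k\alpha+\sum_{i=2}^k4^{i-1}\binom ki e_i=0 .$$
The coefficient of $e_2$ is $2k(k-1)$. It divides the later coefficients in $\mathbb Z_2$, because
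$$4^{i-1}\binom ki=2k(k-1)\cdot\frac{2^{2i-3}}{i(i-1)}\binom{k-2}{i-2}.$$
So the equation is solvable exactly when $\alpha\in2(k-1)\mathbb Z_2$. ∎

**Remark 3.8** (Comparison with the known constraint). Proposition 3.6 contains the theorem of Kitada–Nagura and strengthens it whenever $n\equiv2\bmod4$. For $n=2^r+2$ it says that $p_1(X)$ is standard modulo $24(n-2)$.

## 4. The odd primes

Fix an odd prime $p$. Call an index $i$ *good* if $p\nmid b_i$, and *bad* otherwise. We aim at the following statement.

**Proposition 4.1.** *Suppose that $k\ge4$ is bad. Then every integer is admissible at $p$.*

There are no bad indices for $p=3,5$, so we assume $p\ge7$. We prepare two lemmas and prove the proposition in Section 4.3.

### 4.1. A criterion for solvability

Let $U$ be the group of all $L(\xi)$ with $\xi\in N_n\otimes\mathbb Z_p$ and $\alpha(\xi)=0$. We say that $u\in U$ has *order* $i$ if $u\equiv1+cz^i+\cdots \bmod p$ with $c\not\equiv0$. Let $R$ be the set of orders that occur. By (3.3), it contains every good index in $[2,k]$.

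We will use the following observation several times.

> $(*)$ Let $g$ be a series whose reduction modulo $p$ starts in degree $e$, and let $w_1,\dots,w_r$ have orders adding up to $j-e$. Then $[z^j]\,gw$ is a unit for some subproduct $w$ of $w_1\cdots w_r$.

Indeed, $[z^j]\,g\prod(w_i-1)$ is a unit, and we expand the product.

**Lemma 4.2.** *Suppose that $e\in R$, that $e>k/2$, and that $k-e$ is a possibly empty sum of elements of $R$. Then every integer is admissible at $p$.*

*Proof.* Put $f=u_1^\alpha/(1-z)$ and choose $v\in U$ of order $e$. By $(*)$ there is $w\in U$ such that $[z^k]\,fw(v-1)$ is a unit. We have $(v-1)^2\equiv0\bmod p$. Since $p\ge5$, it follows that
$$v^{ap^r}\equiv1+ap^r(v-1)\pmod{p^{r+1}}$$
for all $a$ and all $r\ge0$. Successive approximation now gives $a\in\mathbb Z_p$ with $[z^k]\,fwv^a=1$. ∎

### 4.2. Large primes

Suppose that $p>2k+1$. Then $(s_1,\dots,s_k)$ identifies $N_n\otimes\mathbb Z_p$ with $\mathbb Z_p^k$, and $\lambda_i$ is a unit multiple of $b_i$. With $t=x^2$, the classes $L(\mathbb{CP}^n)L(\xi)$ with $\alpha(\xi)=\alpha$ are exactly
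$$f=\sum_if_it^i=\exp\Bigl(\sum_ic_it^i\Bigr),\qquad c_1=\frac{n+1+24\alpha}{3},\qquad c_i\in b_i\mathbb Z_p\quad(i\ge2). \tag{4.3}$$
The equation to solve is $f_k=1$. The observation $(*)$ holds equally in the variable $t$.

**Example 4.4** (Low dimensions).

- For $(k,p)=(2,7)$ we have $f_2=c_1^2/2+c_2$. The condition is $c_1^2\equiv2$, that is, $\alpha\equiv0,6\bmod7$.
- For $(k,p)=(3,31)$ we have $f_3=c_1^3/6+c_1c_2+c_3$. The condition is that $c_1$ be a unit, that is, $\alpha\not\equiv1\bmod31$.
- For $(k,p)=(4,127)$ we have $f_4=c_1^4/24+c_1^2c_2/2+c_2^2/2+c_1c_3+c_4$. If $c_1$ is a unit, we solve for $c_3$. Otherwise we solve for $c_2$ by Hensel's lemma, using $16^2\equiv2\bmod 127$. So every $\alpha$ is admissible.

The next lemma bounds the gaps between good indices.

**Lemma 4.5.** *Let $p>2k+1$ and $1\le M\le k$. Count $0$ as good, and let $d'<d$ be the two largest good indices in $[0,M]$. Then $2d\ge M$. Moreover, $d'=d-1$ or $d+d'\ge M$.*

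*Proof.* Write $g=1/\sinh x=\sum_{i\ge0}\gamma_ix^{2i-1}$, where $\gamma_i=-(2^{2i}-2)B_{2i}/(2i)!$. For $i\le k$, the number $\gamma_i$ lies in $\mathbb Z_p$ and is a unit exactly when $i$ is good. The differential equation $2(g')^2-gg''=g^2$ gives
$$\sum_{a+b=N}n_{ab}\,\gamma_a\gamma_b=\sum_{a+b=N-1}\gamma_a\gamma_b\qquad\text{with } n_{ab}\in\mathbb Z .$$
If $2d<M$, take $N=2d+1$. Modulo $p$ the identity reads $0=\gamma_d^2$, which is false. If $d'<d-1$ and $d+d'<M$, take $N=d+d'+1$. The identity then reads $0=2\gamma_d\gamma_{d'}$, which is also false. ∎

### 4.3. Solving the equation

*Proof of Proposition 4.1.* By Example 4.4 we may assume $k\ge5$.

*The case of regular $p\neq7$.* An index $i$ is bad exactly when $p$ divides $2^{2i-1}-1$. Since $2k-1$ and $2k-5$ are coprime, $k-2$ is good. The index $2$ is also good, so Lemma 4.2 applies with $e=k-2$.

*The case $p=7$.* The bad indices are those congruent to $2$ modulo $3$. For $k\ge11$ we take $e=k-4$. For $k=5,8$, consider
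$$\theta=(\omega_6-\omega_3)+2(\omega_4-\omega_2)-17(\omega_2-\omega_1)\in N_n\otimes\mathbb Z_7 .$$
It satisfies $p_1(\theta)=0$. From $L(\omega_{2b}-\omega_b)=1+\tanh^2bx$ we get
$$L(\theta)=\frac{(1+14z+z^2)(1+6z+z^2)^2}{(1+3z)^2(1+z)^{20}}\equiv1+2z^5\pmod{7,\ z^6}.$$
So $5\in R$, and we take $e=5$.

From now on $p$ is irregular. By Fact 2.7, the indices $2,3,4,5$ are then good.

*The case of irregular $p\le2k+1$.* Let $e$ be the largest multiple of $(p-1)/2$ not exceeding $k$, so that $e>k/2$. Fact 2.7 and Fermat's little theorem show that $e$ and $e+1$ are good. Hence $k-e\ge2$, and Lemma 4.2 applies.

*The case of irregular $p>2k+1$.* Let $d$ be the largest good index not exceeding $k-2$. If $d>k/2$, Lemma 4.2 applies. Otherwise $d\ge5$, and Lemma 4.5 gives $k\in\{2d,2d+1,2d+2\}$. We use the coordinates (4.3). Since $3d>k$, adding $a$ to $c_d$ replaces $f_k$ by
$$f_k+af_{k-d}+\tfrac12a^2f_{k-2d}. \tag{4.6}$$

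1. Suppose $k=2d+2$. Choose $c_2$ so that $f_2=0$. By $(*)$ we can change $c_3,c_4,c_5$ so that $f_{k-d}$ is a unit, and this leaves $f_2$ unchanged. Then (4.6) takes every value.

2. Suppose $k=2d+1$. Lemma 4.5 with $M=k$ shows that $k-1$ is good. If $c_1$ is a unit, we solve for $c_{k-1}$. Otherwise we make $f_{k-d}$ a unit by $(*)$. Since $f_1=c_1\equiv0$, Hensel's lemma applies to (4.6).

3. Suppose $k=2d$. Lemma 4.5 with $M=k-2$ gives $d'=d-\delta$ with $\delta\in\{1,2\}$. If $\delta=2$, then $d-1$ is bad, so $d\ge7$. In both cases $3d'>k$. Choose $c_{2\delta}$ so that $f_{2\delta}=f_\delta^2-1$, and add $a$ to $c_d$ and $a'$ to $c_{d'}$. The new $f_k$ is a polynomial of degree two in $(a,a')$, with quadratic part
$$\tfrac12\bigl((a+f_\delta a')^2-a'^2\bigr).$$
After an affine change of variables over $\mathbb Z_p$, it is a constant plus the product of the two variables. So it takes every value.

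This completes the proof of Proposition 4.1. ∎

Theorem 1.1 (1) now follows from Lemma 3.5, Propositions 3.6 and 4.1, and Example 4.4.

## 5. The Kervaire obstruction on projective spaces

### 5.1. Two lemmas on Adams filtration

The first lemma is essentially contained in Browder's analysis of $W_m$ [Bro69]. We include a short proof.

**Lemma 5.1.** *The homomorphism $\kappa$ vanishes on classes of mod $2$ Adams filtration at least $3$.*

*Proof.* Put $E=K(\mathbb F_2,m+1)$, which is simply connected. Take Thom spectra in the Eilenberg–Moore cosimplicial space $BO\times E^\bullet$ for the fibre of $v_{m+1}$. We obtain a tower converging to the $2$-completion of $W_m$, whose $s$-th layer is $\Sigma^{-s}MO\wedge E^{\wedge s}$.

This layer is $sm$-connective, so $\pi_{2m}W_m\otimes\mathbb Z_2$ injects into the homotopy of the stage built from the layers $s=0,1,2$. Each layer is a sum of suspensions of $H\mathbb F_2$. Hence a map of filtration at least $3$ into that stage is null. ∎

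We regard reduced stable cohomotopy $\widetilde\pi^0(\mathbb{CP}^n)$ as $\pi_0$ of the Spanier–Whitehead dual.

**Lemma 5.2.** *If $n\ge3m$, every element in the image of $\widetilde\pi^0(\mathbb{CP}^n)\to\widetilde\pi^0(\mathbb{CP}^m)$ has Adams filtration at least $3$.*

*Proof.* Let $M_a^b$ be the comodule over the dual Steenrod algebra with basis $x^a,\dots,x^b$. Its coaction is induced multiplicatively by $x\mapsto\sum_j\zeta_j^2\otimes x^{2^j}$, where the $\zeta_j$ are the conjugate Milnor generators. The homology of the dual of $\mathbb{CP}^n$ is $M_1^n$.

We work in the cobar complex, with differential $\partial$. The *order* of a cochain $\sum y_ix^i$ is the least $i$ with $y_i\ne0$. In total stem $0$, the coefficient $y_i$ has stem $2i$. By Fact 2.6, $\mathrm{Ext}^0(M_1^n)$ and $\mathrm{Ext}^1(M_1^n)$ vanish in stem $0$. It therefore suffices to prove that $\mathrm{Ext}^2(M_1^n)\to\mathrm{Ext}^2(M_1^m)$ is zero in that stem.

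*A test for leading terms.* Consider the cocycle
$$\tau=\partial(x^{-1})=[\zeta_1^2]+[\zeta_1^4]x+\cdots$$
with coefficients in $M_0^\ell$, for any $\ell$. No Steenrod operation of positive degree hits $x^{2^r-1}$ in $\mathbb F_2[x]$. So taking the coefficient of $x^{2^r-1}$ defines a comodule map $\epsilon_r\colon M_0^\ell\to\mathbb F_2$ when $\ell\ge2^r-1$. The cocycle $\epsilon_r(\tau)$ contains the monomial $\zeta_1^{2^{r+1}}$, and hence represents $h_{r+1}$.

Suppose that $\phi$ is a cocycle for $M_1^N$ of order $i$, whose leading coefficient has class $y$. We claim that
$$h_{r+1}\,y=0\qquad\text{whenever } 2^{r+1}\mid i+1\ \text{ and }\ i+2^r\le N. \tag{5.3}$$
Indeed, multiplication by $x^{i+1}$ is an isomorphism of comodules $M_{-1}^{2^r-1}\cong M_i^{i+2^r}$. Under it, the equation $\partial\phi=0$ says that $y\tau$ is a coboundary for $M_0^{2^r-1}$. Applying $\epsilon_r$ gives (5.3).

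*Excluding all leading terms.* Suppose that a class in $\mathrm{Ext}^2(M_1^n)$ of stem $0$ has nonzero restriction. Choose a representative $\phi$ of the largest possible order $i$. Then $i\le m$, and the leading class is $h_ah_b$ with
$$1\le a\le b,\qquad b\ne a+1,\qquad i+1=2^{a-1}+2^{b-1}.$$

- If $a=b$, then (5.3) with $r=a-1$ gives $h_a^3=0$, contrary to Fact 2.6.
- If $3\le a<b$, then (5.3) with $r=0$ gives $h_1h_ah_b=0$, contrary to Fact 2.6.
- If $1=a<b$, then $\partial([\zeta_1^{2^b}]x^{i-1})$ has the same order and leading class as $\phi$. This contradicts the maximality of $i$.

There remains the case $a=2$, $b\ge4$. Put $q=2^{b-1}$, so that $i=q+1$. We pass to $M_1^{3q-1}$, which is allowed because $n\ge3m$. Let $\tau'=\tau-[\zeta_1^2]$, which is again a cocycle, and let $w=[\zeta_1^{2q}]x^q$.

The product $w\tau'$ has the same order and leading class as $\phi$. After adding a coboundary, $\phi'=\phi-w\tau'$ therefore has order at least $q+2$, and
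$$\partial\phi'=[\zeta_1^{2q}\,|\,\zeta_1^{2q}]\,x^{2q}\,\tau' .$$
In particular $\phi'$ is a cocycle for $M_1^{2q}$. Its possible nonzero leading classes in orders $q+2,\dots,2q$ are of two kinds.

- The classes $h_{a'}h_b$ with $3\le a'\le b$ and $a'\neq b-1$ occur in odd orders. They are excluded by (5.3) with $r=0$ and Fact 2.6.
- The class $h_1h_{b+1}$ occurs in order $2q$. It is removed by a coboundary, as above.

We may thus assume that $\phi'$ has order at least $2q+1$. Dividing by $x^{2q}$, we find that $h_b^2\tau'$ is a coboundary for $M_1^{q-1}$. Applying $\epsilon_{b-1}$ gives $h_b^3=0$, contrary to Fact 2.6. This completes the proof of Lemma 5.2. ∎

### 5.2. Brumfiel's conjecture

**Theorem 5.4.** *If $n$ is odd and $n+1$ is not a power of $2$, then $\sigma_n$ vanishes on $[\mathbb{CP}^n,G]$.*

*Proof.* Let $g\in[\mathbb{CP}^n,G]$ and put $m=2^{\nu(n+1)}-1$. The hypothesis gives $n\ge3m$.

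The Wu class of $\mathbb{CP}^n$ is $\sum_i\binom{n-i}{i}x^i$. In Fact 2.3, the class $g^*K_{2^{j+1}-2}$ pairs with the term for which $2i=n+1-2^j$. The coefficient of that term is $\binom{i+2^j-1}{i}$. It is odd exactly when $2^j\mid i$, that is, when $j=\nu(n+1)$. Applying the same computation to $\mathbb{CP}^m$, we obtain
$$\sigma_n(g)=\langle g^*K_{2m},[\mathbb{CP}^m]\rangle=\sigma_m(g|_{\mathbb{CP}^m}).$$

Write $g|_{\mathbb{CP}^m}=1+\gamma$ with $\gamma\in\widetilde\pi^0(\mathbb{CP}^m)$. Atiyah duality identifies $\pi^0(\mathbb{CP}^m_+)$ with $\Omega(0)$. It takes $1$ to the identity of $\mathbb{CP}^m$, and $1+\gamma$ to the normal map of $g|_{\mathbb{CP}^m}$, up to a convention on inverses which does not affect $\sigma_m$. Thus $\sigma_m(g|_{\mathbb{CP}^m})=\kappa(\gamma)$ by Fact 2.4. This vanishes by Lemmas 5.1 and 5.2. ∎

### 5.3. Application to the first Pontryagin class

**Proposition 5.5.** *If $n$ is odd and $n+1$ is not a power of $2$, then $\sigma_n\equiv\alpha \bmod 2$ on $[\mathbb{CP}^n,G/O]$.*

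*Proof.* By Fact 2.1 there is an odd $r>0$ such that $\xi=r(\omega_1-\omega_3)$ lies in $N_n$. The integer $\alpha(\xi)=-r/3$ is odd. Let $f$ be a lift of $\xi$ to $G/O$.

By Theorem 5.4, all lifts of $\xi$ have the same obstruction. So $\kappa$ takes the value $\sigma_n(f)$ on every degree one class in $\Omega(\xi)$. By additivity, $\kappa(y)=\deg(y)\,\sigma_n(f)$ for every $y\in\Omega(\xi)$.

Let $Z\subset\mathbb{CP}^{n+r}$ be a smooth intersection of $r$ cubics. A generic linear projection $Z\to\mathbb{CP}^n$ has degree $3^r$, and $TZ$ is stably the pullback of $T\mathbb{CP}^n+\xi$. Since $3^r\equiv3\bmod8$, Fact 2.5 gives $\kappa(Z)=1$. Therefore $\sigma_n(f)=1$.

Now let $f_b$ be the pullback of $f$ along the self-map of $\mathbb{CP}^n$ with $x\mapsto bx$. We have $\alpha(f_b)=b^2\alpha(f)$, and Fact 2.3 gives $\sigma_n(f_b)=b\,\sigma_n(f)$. So the two homomorphisms agree modulo $2$ on each $f_b$. Both vanish on $[\mathbb{CP}^n,G]$. By Fact 2.1, these classes generate $[\mathbb{CP}^n,G/O]\otimes\mathbb Z/2$. ∎

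*Proof of Theorem 1.1 (2) and (3).* For odd $n$, Fact 2.2 gives $\mathcal A(n)=\alpha(\ker\sigma_n)$. The homomorphism $\alpha$ is onto $\mathbb Z$, as we see by restricting the class $\xi_1$ of Section 3.1 from $\mathbb{CP}^{n+1}$. Hence $\mathcal A(n)$ is $\mathbb Z$ or $2\mathbb Z$, and Proposition 5.5 proves (2).

For $n=3,7,15,31,63$ there is a framed $2n$-manifold of Kervaire invariant one [Bro69, MT67, BJM84, LWX24]. Placing it on the top cell of $\mathbb{CP}^n$ gives a normal invariant with $\alpha=0$ and $\sigma_n=1$. It cancels the obstruction of any class without changing $\alpha$, which proves (3). ∎

**Remark 5.6.** For $n=2^j-1\ge127$ there is no framed $2n$-manifold of Kervaire invariant one [HHR16]. This does not by itself show that $\sigma_n$ vanishes on $[\mathbb{CP}^n,G]$, because a cohomotopy class need not be supported on the top cell. We do not know whether odd values of $\alpha$ occur in these dimensions.
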